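\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\ta}{\widetilde{a}}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{fmt}{First Main Theorem}
\newtheorem*{smt}{Second Main Theorem}

\begin{document}

\title{A SHORT PROOF OF THE UNIQUENESS THEOREM\\
FOR MEROMORPHIC MAPPINGS\\
WITH $3n+1$ MOVING TARGETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the two theorems of Dethloff and Tan on
meromorphic mappings of $\C^m$ into $\C P^n$ that share $3n+1$ moving targets
with truncated multiplicities. One argument covers both theorems, with a lower
truncation level and slightly weaker hypotheses.
\end{abstract}

\section{Introduction}

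By two theorems of R. Nevanlinna \cite{Ne}, a nonconstant meromorphic function on
$\C$ is determined by the preimages of five values, and is determined up to a
M\"obius transformation by the preimages of four values if multiplicities are
counted. H. Fujimoto \cite{F75} found analogues for mappings of $\C^m$ into
$\C P^n$ sharing $3n+2$ or $3n+1$ hyperplanes. Later work allowed the
multiplicities to be truncated (L. Smiley \cite{Sm}, H. Fujimoto \cite{F99}) and
the hyperplanes to move (M. Ru \cite{Ru}, Z. Tu \cite{Tu}).

Throughout, $f,g:\C^m\to\C P^n$ are nonconstant meromorphic mappings, and the
targets $a_1,\dots,a_q$ are meromorphic mappings of $\C^m$ into $\C P^n$. We fix
reduced representations and use the same letters for the vectors
$(f_0,\dots,f_n)$, $(g_0,\dots,g_n)$ and $(a_{j0},\dots,a_{jn})$. Put
$(f,a_j)=\sum_i a_{ji}f_i$, and write $v_{(f,a_j)}(z)$ for its vanishing order at
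$z$. We always assume the following.
\begin{itemize}
\item The targets are \emph{small} with respect to $f$: $T_{a_j}(r)=o(T_f(r))$ as
$r\to\infty$ outside a set of finite measure.
\item They are in \emph{general position}: the determinant of any $n+1$ of the
vectors $a_j$ is not identically zero.
\item None of the functions $(f,a_j)$, $(g,a_j)$ is identically zero.
\end{itemize}
For each $j$ choose a component $a_{jt_j}\not\equiv0$ and set
$\ta_j=a_j/a_{jt_j}$. Let $\R$ be the field generated over $\C$ by the components
of the $\ta_j$, and let $\Rt$ be the field generated by the meromorphic functions
having a positive power in $\R$. The mapping $f$ is \emph{linearly nondegenerate}
over one of these fields if $f_0,\dots,f_n$ are linearly independent over it.

For untruncated multiplicities, Tu obtained the following result.

\begin{thmA}[\cite{Tu}]
Suppose that $v_{(f,a_j)}=v_{(g,a_j)}$ for all $j$, that the zero sets of the
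$(f,a_j)$ meet pairwise in dimension at most $m-2$, and that $f=g$ on their
union. If $q=3n+1$ and $f$ is linearly nondegenerate over $\R$, then $g=L\cdot f$
for an invertible matrix $L$ over $\Rt$. If $q=3n+2$ and $f$ is linearly
nondegenerate over $\Rt$, then $f=g$.
\end{thmA}

G. Dethloff and T. V. Tan \cite{DT} showed that $3n+1$ targets already force
$f=g$ when $n\ge2$, even with truncated multiplicities. Their proof has three
analytic parts. The first is a Borel lemma for meromorphic functions, proved by
induction, whose hypothesis has to be checked for triples of terms in a
determinant identity. The second is a second main theorem for $n+2$ moving
targets. The third is a counting argument with an auxiliary mapping $F\wedge G$,
which leads from $g=L\cdot f$ to $f=g$.

The aim of this note is a simpler proof. It is organized around a gap property of
the functions $h_j=(f,a_j)/(g,a_j)$: \emph{there are two indices $k$ such that a
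monomial of degree zero in the $h_j$, $j\neq k$, is identically $1$ as soon as its
characteristic function is below a fixed fraction of $T_f$.} This property turns
estimates into identities. With it, the Borel lemma reduces to the pigeonhole
principle for one minimal linear relation, and the passage to $f=g$ is immediate.
The only analytic lemma beyond Jensen's formula is a direct case of Cartan's
theorem.

Several ingredients are borrowed. The determinant identity and the ordering of
the $h_j$ in Step 3 below are Fujimoto's \cite{F75}, and are also used in
\cite{Tu,DT}. Estimating a minimal vanishing sum is a standard device, see
\cite{BM,RW}. It was applied to this determinant identity, to prove degeneracy
theorems, by Dethloff and Tan \cite{DT2} and by S. D. Quang and L. N. Quynh
\cite{QQ}. Counting the $1$-points of quotients of the $h_j$, and comparing three
index sets, are ideas from \cite{DT}. What we add is the gap property and the
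shortcuts it allows.

To state the results, let
\[
q=3n+1,\qquad p=\binom{2n+2}{n+1},\qquad M_0=n(n+2)(3n+1)(p-1)^2 .
\]
Given a positive integer $M$, put
\[
E^j=\{z\in\C^m:\ 0<v_{(f,a_j)}(z)\le M\ \text{ and }\ 0<v_{(g,a_j)}(z)\le M\}.
\]

\begin{theorem}
Let $M\ge 2M_0$, and let $f$ and $g$ be linearly nondegenerate over $\R$. Suppose
that
\begin{itemize}
\item[\rm i)] for every $j$, $v_{(f,a_j)}=v_{(g,a_j)}$ wherever both are at most
$M$;
\item[\rm ii)] $\dim(E^k\cap E^j)\le m-2$ for $1\le k\le n+3$, $1\le j\le q$,
$j\ne k$;
\item[\rm iii)] if $n\ge2$, then $f=g$ on $E^1\cup\dots\cup E^{n+3}$.
\end{itemize}
If $n=1$, then $g=L\cdot f$ for a $2\times2$ matrix $L$ over $\Rt$ with
$\det L\not\equiv0$. If $n\ge2$, then $f=g$.
\end{theorem}

\begin{theorem}
Let $M>M_0$, and let $f$ be linearly nondegenerate over $\R$. Suppose that
{\rm ii)} and {\rm iii)} hold, and that
\begin{itemize}
\item[\rm i$'$)] $\min\{v_{(f,a_j)},M\}=\min\{v_{(g,a_j)},M\}$ for every $j$.
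\end{itemize}
Then the conclusions of Theorem 1 hold.
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{DT}. There the levels are
\[
M=6n(n+1)[p^2(p-1)+1]\quad\text{and}\quad M=3n(n+1)p^2(p-1)+(3n+4)n
\]
respectively. Both are admissible here, because $n+2\le p$ gives
$M_0<3n(n+1)p^2(p-1)$. Moreover, conditions ii) and iii) are imposed in \cite{DT}
on sets containing our $E^j$, and iii) is required for $n+4$ targets.

\section{Preliminaries}

The standard facts recalled here can be found in \cite{NO,F85}. Let $S(r)$ be the
sphere $\|z\|=r$ in $\C^m$, and $\sigma$ its rotation invariant probability
measure. A \emph{hypersurface} is an analytic set of pure dimension $m-1$,
possibly empty. For a hypersurface $X$ put
\[
N(r,X)=\int_1^r\frac{dt}{t^{2m-1}}\int_{X\cap\{\|z\|\le t\}}(dd^c\|z\|^2)^{m-1},
\qquad d^c=\frac{\sqrt{-1}}{4\pi}(\bar\partial-\partial),
\]
where the inner integral counts points if $m=1$. Extend this linearly to
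divisors. For a meromorphic function $\varphi\not\equiv0$, let $N_\varphi(r)$ be
the counting function of its divisor of zeros, and $N^{[k]}_\varphi(r)$ that of
the same divisor with multiplicities truncated at $k$. Jensen's formula reads
\[
\int_{S(r)}\log|\varphi|\,\sigma=N_\varphi(r)-N_{1/\varphi}(r)+O(1).
\]

A nonzero tuple $w=(w_1,\dots,w_s)$ of meromorphic functions defines a
meromorphic mapping into $\C P^{s-1}$. After multiplication by a suitable
meromorphic function the tuple is \emph{reduced}: its entries are entire and have
no common zero divisor. The characteristic function is
\[
T_w(r)=\int_{S(r)}\log\|w\|\,\sigma-\int_{S(1)}\log\|w\|\,\sigma ,
\]
computed from the reduced tuple. By Jensen's formula, every nonzero tuple of
entire functions, reduced or not, satisfies
\begin{equation}\label{eq:T}
T_w(r)\le\int_{S(r)}\log\|w\|\,\sigma+O(1).
\end{equation}
For a meromorphic function we set $T_\varphi=T_{(1,\varphi)}$ and
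$m(r,\varphi)=\int_{S(r)}\log^+|\varphi|\,\sigma$, so that
$T_\varphi(r)=m(r,\varphi)+N_{1/\varphi}(r)+O(1)$. By \eqref{eq:T}, the components
of $\ta_j$ have characteristic at most $T_{a_j}+O(1)$. The usual rules for sums,
products, inverses and powers then give $T_b=o(T_f)$ for every $b\in\Rt$.

\begin{fmt}
If $(f,a)\not\equiv0$, then $N_{(f,a)}\le T_f+T_a+O(1)$. In particular,
$N_{\varphi-1}\le T_\varphi+O(1)$ for a meromorphic function $\varphi\not\equiv1$.
\end{fmt}

\begin{smt}[Cartan; see \cite{F85} for $m>1$]
Let $u:\C^m\to\C P^d$, $d\geq 1$, be a meromorphic mapping whose image lies in no
hyperplane, and let $H_1,\dots,H_s$ be fixed hyperplanes in general position.
Then, for $r$ outside a set of finite measure,
\[
(s-d-1)T_u(r)\le\sum_{i=1}^sN^{[d]}_{(u,H_i)}(r)+o(T_u(r)).
\]
\end{smt}

\section{Proof of the theorems}

All estimates in this section are meant for $r\to\infty$ in a fixed set
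$A\subset(1,\infty)$ of infinite measure, apart from a subset of finite measure.
The two lemmas hold for any such $A$.

\begin{lemma}\label{lem:span}
Let $w$ and $w'$ be nonzero tuples of meromorphic functions. If each entry of $w'$
is an $\R$-linear combination of the entries of $w$, then $T_{w'}\le T_w+o(T_f)$.
\end{lemma}

\begin{proof}
Write $w'_i=\sum_jb_{ij}w_j$ with $b_{ij}\in\R$. Multiplying both tuples by one
function, we may take $w$ reduced. Let $\beta$ be an entire function whose divisor
is the sum of the pole divisors of the $b_{ij}$. Then $\beta w'$ is entire, and
\[
\log\|\beta w'\|\le\log\|w\|+\log|\beta|+\sum_{i,j}\log^+|b_{ij}|+O(1).
\]
Integration over $S(r)$, with \eqref{eq:T} and Jensen's formula, gives
$T_{w'}\le T_w+\sum T_{b_{ij}}+O(1)$.
\end{proof}

We call a tuple of meromorphic functions a \emph{circuit} if it is linearly
dependent over $\R$ and every proper subfamily is independent over $\R$.

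\begin{lemma}\label{lem:circuit}
Let $w=(w_1,\dots,w_s)$ be a circuit with $s\ge3$. For each $i$, let $X_i$ be a
hypersurface containing the zeros of $w_i$ and the poles of all of
$w_1,\dots,w_s$, and suppose that $N(r,X_i)=O(T_f)$. Then
\[
T_w\le(s-2)\sum_{i=1}^sN(r,X_i)+o(T_f).
\]
\end{lemma}

\begin{proof}
We have $\sum b_iw_i=0$ with all $b_i\in\R\setminus\{0\}$. The zeros and poles of
the $b_i$ form a hypersurface $X$ with $N(r,X)=o(T_f)$. Put $u_i=\lambda b_iw_i$,
where the meromorphic function $\lambda$ is chosen so that
$u=(u_1,\dots,u_{s-1})$ is reduced. Then $u_s=-(u_1+\dots+u_{s-1})$ is entire too.

Along an irreducible hypersurface not contained in $X_i\cup X$, the function
$b_iw_i$ has order $0$ and every $b_jw_j$ has order at least $0$. So $u_i$ has the
least order among $u_1,\dots,u_s$, and this least order is $0$. Hence the zeros of
$u_i$ lie in $X_i\cup X$.

The entries of $u$ are linearly independent over $\C$. Apply the Second Main
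Theorem in $\C P^{s-2}$ to the coordinate hyperplanes and the hyperplane
$x_1+\dots+x_{s-1}=0$:
\[
(1-o(1))\,T_u\le\sum_{i=1}^sN^{[s-2]}_{u_i}\le(s-2)\sum_{i=1}^sN(r,X_i)+o(T_f).
\]
The right side is $O(T_f)$, so the term $o(T_u)$ is $o(T_f)$. Finally,
Lemma \ref{lem:span} applied to $\lambda w$ gives $T_w\le T_u+o(T_f)$.
\end{proof}

\noindent\textbf{Proof of Theorems 1 and 2.}

\medskip
\noindent\textbf{Step 1. The zeros of high multiplicity.}
For Theorem 1 we may assume that $T_g\le T_f$ on a set $A$ of infinite measure.
Otherwise the targets are small with respect to $g$ as well, and we can exchange
$f$ and $g$, replacing $L$ by $L^{-1}$. Let $B$ be the union of the irreducible
hypersurfaces along which some $(f,a_j)$ or $(g,a_j)$ has order greater than $M$,
and put $\varepsilon=2q/(M+1)$.

For Theorem 2 take $A=(1,\infty)$, let $B$ be the union of the irreducible
hypersurfaces along which some $(f,a_j)$ has order at least $M$, and put
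$\varepsilon=q/M$.

In both cases the First Main Theorem and the bound on $M$ give
\begin{equation}\label{eq:B}
N(r,B)\le\varepsilon T_f+o(T_f),\qquad n(n+2)(p-1)^2\varepsilon<1 .
\end{equation}
By i) or i$'$), along an irreducible hypersurface not contained in $B$ the
functions $(f,a_j)$ and $(g,a_j)$ have the same order, and it is at most $M$. In
particular, all zeros and poles of
\[
h_j=\frac{(f,a_j)}{(g,a_j)}=\frac{(f,\ta_j)}{(g,\ta_j)}
\]
lie in $B$. From here on the two theorems are treated together.

\medskip
\noindent\textbf{Step 2. The gap property.}
\emph{At least two indices $k\in\{1,\dots,n+3\}$ have the following property.}
\begin{itemize}
\item[$(*)$] \emph{If $u=\prod_{j\ne k}h_j^{e_j}$ with integers $e_j$ of sum zero,
and if}
\[
T_u\le p(p-2)\,\varepsilon T_f+o(T_f),
\]
\emph{then $u\equiv1$.}
\end{itemize}

For $k\le n+3$, let $Z_k$ be the union of the irreducible components of
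$\{(f,a_k)=0\}$ not contained in $B$. Let $z$ be a generic point of one of these
components. By Step 1, $z\in E^k$. If $(f,a_j)$ or $(g,a_j)$ vanished on that
component for some $j\ne k$, its generic points would lie in $E^j$ too, contrary
to ii). So these functions are nonzero at $z$. Moreover, $f(z)=c\,g(z)$ for some
$c\in\C\setminus\{0\}$. For $n\ge2$ this is iii). For $n=1$ it holds because both
vectors lie in the kernel of the nonzero linear form $a_k(z)$ on $\C^2$. Thus
$h_j(z)=c$ for all $j\ne k$, and every monomial $u$ as in $(*)$ equals $1$ on
$Z_k$. If some $u\not\equiv1$ violates $(*)$, it follows that
\begin{equation}\label{eq:Z}
N(r,Z_k)\le N_{u-1}\le T_u+O(1)\le p(p-2)\,\varepsilon T_f+o(T_f).
\end{equation}

Suppose that $(*)$ fails for all $k$ in a set $K\subset\{1,\dots,n+3\}$ of $n+2$
indices. By general position and the nondegeneracy of $f$, any $n+1$ of the
functions $w_k=(f,\ta_k)$, $k\in K$, form a basis of the $\R$-span of
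$f_0,\dots,f_n$. So $w=(w_k)_{k\in K}$ is a circuit, and $T_f\le T_w+o(T_f)$ by
Lemma \ref{lem:span}. Apply Lemma \ref{lem:circuit} with $X_k=Z_k\cup B\cup X$,
where $X=\{\prod_j a_{jt_j}=0\}$ satisfies $N(r,X)\le\sum_j T_{a_j}+O(1)=o(T_f)$.
By \eqref{eq:B} and \eqref{eq:Z},
\[
T_f\le n\sum_{k\in K}\bigl(N(r,Z_k)+N(r,B)\bigr)+o(T_f)
\le n(n+2)(p-1)^2\varepsilon\,T_f+o(T_f).
\]
This contradicts \eqref{eq:B}. Hence $(*)$ fails for at most $n+1$ of the $n+3$
indices.

\medskip
\noindent\textbf{Step 3.}
\emph{There is a set $J$ of $n+1$ indices such that $h_i/h_j\in\Rt$ for all
$i,j\in J$.}

Take the multiplicative group generated by $h_1,\dots,h_q$, modulo the elements
having a positive power in $\R$. It is finitely generated and torsion free, so we
may identify it with some $\mathbb{Z}^t$ and order it lexicographically. Write
$[h]$ for the class of $h$, and list the indices so that
$[h_{j_1}]\le\dots\le[h_{j_q}]$. It suffices to prove that
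$[h_{j_{n+1}}]=[h_{j_{2n+1}}]$, for then $J=\{j_{n+1},\dots,j_{2n+1}\}$ will do.

Suppose that $[h_{j_{n+1}}]<[h_{j_{2n+1}}]$, and put
\[
I_0=\{j_1,\dots,j_{n+1}\},\qquad Q=I_0\cup\{j_{2n+1},\dots,j_{3n+1}\}.
\]
Let $I$ range over the $p$ subsets of $Q$ with $n+1$ elements, and set
$h_I=\prod_{j\in I}h_j$. For $I\ne I_0$ we have $[h_I]>[h_{I_0}]$, and so
\begin{equation}\label{eq:isolated}
h_I/h_{I_0}\notin\R .
\end{equation}
The square matrix with rows $(\ta_j,\,h_j\ta_j)$, $j\in Q$, annihilates the vector
$(f,-g)$. Laplace expansion of its determinant gives
\[
\sum_I\pm\det(\ta_j)_{j\in I}\,\det(\ta_j)_{j\in Q\setminus I}\;h_I=0 ,
\]
and all coefficients are nonzero elements of $\R$. Thus $h_{I_0}$ lies in the
$\R$-span of the other $h_I$. Choose a minimal family
$h_{I_1},\dots,h_{I_{s-1}}$ of these whose span contains $h_{I_0}$. Then
$w=(h_{I_0},\dots,h_{I_{s-1}})$ is a circuit with $s\le p$, and $s\ge3$ by
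\eqref{eq:isolated}. Lemma \ref{lem:circuit}, with every $X_i$ equal to $B$, gives
\[
T_w\le p(p-2)\,\varepsilon T_f+o(T_f).
\]
Let $k$ have property $(*)$. Two of the three sets $I_0,I_1,I_2$, say $I$ and
$I'$, either both contain $k$ or both omit it. Then $u=h_I/h_{I'}$ is a monomial
of the kind considered in $(*)$, and $T_u\le T_w+o(T_f)$ by Lemma \ref{lem:span}.
Hence $h_I\equiv h_{I'}$. This is impossible for two members of a circuit with
$s\ge3$.

\medskip
\noindent\textbf{Step 4. Conclusion.}
Fix $i\in J$. Let $P$ be the invertible matrix with rows $\ta_j$, $j\in J$, and
let $\Delta$ be the diagonal matrix with entries $h_i/h_j$, $j\in J$. The
definition of the $h_j$ gives $h_iPg=\Delta Pf$, that is,
\[
h_i\,g=L\cdot f,\qquad L=P^{-1}\Delta P .
\]
The matrix $L$ is invertible over $\Rt$, and $h_ig$ represents the mapping $g$.
This proves the assertion for $n=1$.

Let $n\ge2$, and let $k\ne l$ be two indices with property $(*)$. The quotients of
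the $h_j$, $j\in J$, lie in $\Rt$, so they have characteristic $o(T_f)$. By $(*)$,
the $h_j$ with $j\in J\setminus\{k\}$ all coincide, and so do those with
$j\in J\setminus\{l\}$. These two sets cover $J$, and they intersect because
$\#J\ge3$. Therefore $\Delta$ is the identity matrix, and $f=g$. \hfill$\square$

\end{document}
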